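\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cV}{\mathcal{V}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The Oslo Model Is Not Hyperuniform\\ in Two or More Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The critical states of stochastic particle systems with a conserved density
and many absorbing configurations are expected to be hyperuniform below four
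dimensions, with exponents common to conserved lattice gases, stochastic
sandpiles, and interface depinning. We prove that this picture fails for the
Oslo model, in which a site of $\Z^d$ topples when it holds more grains than
its capacity and then draws a new capacity, equal to $2d$ with probability $p$
and to $2d-1$ otherwise. Let $d\ge3$, or let $d=2$ and $p\le2/3$. In the
stationary state on a cube of side $L$ the variance of the number of grains is
of exact order $L^d$. For $d=2,3$ the roughness exponent of the associated
interface is exactly $(4-d)/2$, in place of the predicted values $0.753$ and
$0.355$. The number variance in windows inside the cube is also at least of
volume order: at all large scales if $d\ge3$, and at some mesoscopic scale if
$d=2$. These fluctuations are caused by the toppling invariants, which act as
quenched disorder.
\end{abstract}

\section{Introduction}\label{intro}

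The {\it Oslo model} \cite{Oslo} is a system of grains on the cube
$V=\{1,\dots,L\}^d$, each site of which has a {\it capacity}, either $2d-1$ or
$2d$. A site holding more grains than its capacity {\it topples}: it sends one
grain to each of its $2d$ neighbors and draws a new capacity, equal to $2d$
with probability $p$. Grains which leave $V$ are lost. When no site can
topple, a grain is added at a uniformly chosen site. The usual choice is
$p=1/2$. The model is abelian \cite{Dhar}, and has been simulated in one
\cite{GDM} and two \cite{GPPC} dimensions.

The Oslo model belongs to a family of systems in which a conserved density
moves only where it is locally large. Other members are the facilitated
exclusion processes (or conserved lattice gases), the Manna sandpile, and
activated random walk. In one dimension some of these can be solved.
Goldstein, Lebowitz, and Speer \cite{GLS} analyzed the discrete-time
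facilitated TASEP through an equivalent stack model, which is a directed
sandpile, and computed the number variance of its frozen states. In higher
dimensions little has been proved. The central prediction is that the family
forms one universality class \cite{RPV}, that of an elastic interface at
depinning, and that its critical states are {\it hyperuniform} \cite{HL,GLS2}:
the variance of the number of particles in a large region grows more slowly
than the volume.

The prediction is quantitative. The variance in a cube of side $t$ should grow
as $t^{d-\alpha}$, where $\alpha=4-d-2\zeta$ and $\zeta$ is the roughness
exponent at depinning \cite{Wiese}. Simulations give $\zeta\approx0.753$ for
$d=2$ and $\zeta\approx0.355$ for $d=3$ \cite{RHK}. The Oslo model is regarded
as a standard member of the class \cite{Pruessner}, and is the one which maps
most directly onto an interface \cite{PB}. For $d=1$ Grassberger, Dhar, and
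Mohanty \cite{GDM} confirmed this numerically to high precision, and
contrasted the hyperuniformity they found with its absence in the
deterministic sandpile on $\Z^2$ (our case $p=0$). For activated random walk,
hyperuniformity is conjectured on $\Z^d$ in \cite{LS} and proved on the
complete graph in \cite{JKM}.

We write $\eta(x)$ for the number of grains at $x$ when no site can topple,
and $N(D)=\sum_{x\in D}\eta(x)$. The time-averaged law of $\eta$ converges to
the {\it stationary state} $\pi_L$. Let $G$ be the inverse of the toppling
matrix. If $\xi$ is the sum of the initial configuration and all added grains,
then the numbers of topplings form the interface $G\xi-G\eta$, whose
fluctuating part is $G\eta$. Finally, let $Q_t=\{1,\dots,t\}^d$ and let
\begin{equation}\label{defV}
\cV_L(t)=L^{-d}\sum_{x:\,x+Q_t\subset V}\Var N(x+Q_t)
\end{equation}
be the spatially averaged number variance under $\pi_L$.

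Here we show that the Oslo model does not behave as predicted when $d\ge2$.
Suppose that $d\ge3$, or that $d=2$ and $p\le2/3$. We prove
(Theorem~\ref{main}) that
\begin{equation}\label{res1}
cL^d\le\Var N(V)\le CL^d,
\end{equation}
and that for $d=2,3$,
\begin{equation}\label{res2}
cL^{4-d}\le L^{-d}\sum_{x\in V}\Var (G\eta)(x)\le CL^{4-d},
\end{equation}
so that $\zeta=1$ in two dimensions and $\zeta=1/2$ in three. For $d\ge3$ we
also obtain $\cV_L(t)\ge ct^d$ whenever $C\le t\le cL$, so that the
translation invariant infinite volume limits are not hyperuniform. For $d=2$
we obtain this last bound only for some $t$ between $L^{3/4}$ and $L^{1-c}$.

The reason is that topplings preserve $G\eta$ modulo 1. These are the toppling
invariants of the deterministic sandpile \cite{DRSV,SV}, and random capacities
do not destroy them. We show that certain local patterns of the invariants let
a region hold more than its share of grains, whatever capacities it draws. The
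invariants thus act as a random force which does not depend on the height of
the interface. The renormalization group predicts that such a force is
generated in periodic media, where it yields $\zeta=(4-d)/2$ \cite{LWC}. In
the Oslo model the capacities are independent, and the periodicity comes only
from the discreteness of the topplings.

In Section~\ref{prelim} we represent $\pi_L$ by a height profile in an
independent environment. In Section~\ref{upper} we derive a Gaussian
concentration bound, and deduce that adding grains at the most dangerous place
in a cube loses far fewer grains than the volume of the cube. In
Section~\ref{irregular} we combine this with a multiscale argument to show that
the places where the density is atypical account for little of the loss of
grains. This is the main difficulty, since the loss occurs in rare large
avalanches and could a priori be concentrated on any set of small probability.
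In Section~\ref{lower} we construct the favorable patterns and conclude by
summing their independent contributions, as is done for quenched disorder in
\cite{WA}. Two estimates for the discrete Laplacian are proved in
Appendix~\ref{app}.

The constants in our lower bounds are very small, so the results do not
conflict with the appearance of the usual exponents in simulations of moderate
size. Nor do they decide whether the Manna model or the conserved lattice gas
is hyperuniform; there grains move in random directions, which destroys the
invariants.

\section{Preliminary considerations}\label{prelim}

Throughout, $d\ge2$ and $L$ is large. The positive constants $c$ and $C$
depend only on $d$ and $p$, unless a subscript indicates otherwise. We use the
supremum norm on $\Z^d$, and write $\ip fg=\sum_xf(x)g(x)$ and
\[
\Delta f(x)=2d\,f(x)-\sum_{y\sim x}f(y).
\]
For finite $D\subset\Z^d$, $\partial D$ is the outer boundary of $D$, and
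$G_D$ is the inverse of $\Delta$ on functions which vanish off $D$; thus
$G=G_V$. A {\it weight} on $D$ is a function $w\ge0$, vanishing off $D$, with
$\Delta w\ge0$ on $D$. A {\it dyadic cube} is a set $\ell x+Q_\ell$ with
$x\in\Z^d$ and $\ell$ a power of 2. For a cube $\Lambda$, $\Lambda^+$ is the
concentric cube with three times the side.

We use four standard facts; see \cite[Chapters 4, 6, 8]{LL}. If $f$ vanishes
on the boundary of a cube $\Lambda$ of side $r$, then
\begin{equation}\label{maxpr}
\max_\Lambda|f|\le Cr^2\max_\Lambda|\Delta f|.
\end{equation}
For any $f$, with maxima taken over the cube of radius $r$ about $x$,
\begin{equation}\label{grad}
|\nabla f(x)|\le C\bigl(r^{-1}\max|f|+r\max|\Delta f|\bigr).
\end{equation}
The exit distribution of simple random walk from a cube satisfies, by
comparison with a half space,
\begin{equation}\label{poisson}
H_\Lambda(x,y)\le C|x-y|^{1-d}.
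\end{equation}
Finally, let $\Gamma(z)=(1+|z|)^{2-d}$ for $d\ge3$ and
$\Gamma(z)=\log(2L/(1+|z|))$ for $d=2$. Then
\begin{equation}\label{green}
c\,\Gamma(x-y)\le G(x,y)\le C\,\Gamma(x-y),
\end{equation}
where the lower bound requires $x$ and $y$ to be at distance at least $L/8$
from $\partial V$.

\subsection{Height profiles}\label{heights}

Put $K=2d+1$. Fix an integer $q$ such that $qG_\Lambda$ has integer entries
for every cube $\Lambda$ of side at most $L$, and an integer $T>K\max G\one$.
These two numbers serve only to make the probability space finite, and no
constant will depend on them.

A {\it column} at $x$ consists of a {\it phase} $v_x\in q^{-1}\Z\cap[0,1)$ and
a $T$-periodic function $\omega_x:v_x+\Z\to\{2d-1,2d\}$. Under $\P$ the
columns are independent, the phases are uniform, and the $T$ values in a
period are independent, each equal to $2d$ with probability $p$. We write
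$\omega$ for the whole family of columns. For $\varphi:V\to q^{-1}\Z$ we obtain
$\theta_\varphi\omega$ by translating the column at each $x$ upward by
$\varphi(x)$. The maps $\theta_\varphi$ preserve $\P$.

A {\it load} is a function $\sigma:V\to\Z$. A real function $g$ vanishing off
$V$ is {\it admissible at $x$} for the load $\sigma$ if
\begin{equation}\label{adm}
g(x)\in v_x+\Z\quad\text{and}\quad\Delta g(x)+\sigma(x)<\omega_x(g(x))+1,
\end{equation}
and is {\it admissible} if this holds at every $x\in V$.

\begin{lemma}\label{basic}
(a) There is a greatest admissible function $h^\sigma$. It is nonincreasing in
$\sigma$, and $0\le\Delta h^\sigma+\sigma<K$ on $V$. We write $h=h^0$.

\smallskip\noindent
(b) $h^\sigma(\omega)=h(\theta_{G\sigma}\omega)-G\sigma$.

\smallskip\noindent
(c) If at each $x\in V$ either $g$ is admissible or
$\Delta g(x)+\sigma(x)\le0$, then $h^\sigma\ge g$.
\end{lemma}

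\begin{proof}
Given $g$ as in (c), round $g(x)$ up to $v_x+\Z$ at each site of the second
kind. Raising a value by less than 1 increases $\Delta g$ there by less than
$2d$ and does not increase it elsewhere, so the result is admissible. In
particular, taking $g=-G\sigma$, admissible functions exist. They are bounded
above by $G(K-\sigma)$, and the maximum of two of them is admissible. This
gives $h^\sigma$, its monotonicity, and (c). If
$\Delta h^\sigma(x)+\sigma(x)$ were negative we could raise $h^\sigma(x)$ by 1.
Part (b) is immediate from \eqref{adm}.
\end{proof}

Part (b) is the statistical tilt symmetry of the theory of depinning
\cite{NF}. All of this applies equally to any smaller cube in place of $V$,
with the same $q$ and $T$.

\subsection{Correspondence with the Oslo model}\label{corr}

\begin{lemma}\label{ident}
The configuration $\eta=\lfloor\Delta h\rfloor$ has law $\pi_L$. The field
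$\Delta h-\eta$ is independent of $\eta$, and each of its coordinates has mean
$\mu_q=(q-1)/2q$.
\end{lemma}

\begin{proof}
Give each site independent capacities $z_x(k)$, $k\in\Z$, with $z_x(k)$ used
after $k$ topplings. For $\xi\in\Z^V$ let $u_\xi$ be the least $u\in\Z^V$ with
$\xi(x)-\Delta u(x)\le z_x(u(x))$ for all $x$. The law $\pi^\xi$ of
$\xi-\Delta u_\xi$ depends only on the class of $\xi$ in the finite group
$\Z^V/\Delta\Z^V$. If $\xi$ is the initial configuration plus the added grains,
then by the least action principle \cite{FLP} the numbers of topplings form the
least nonnegative solution of the same inequalities. (No site can be the first
to exceed such a solution.) Every solution is at least $G(\xi-2d)$, which is
positive once enough grains have been added. The class of $\xi$ performs an
irreducible random walk on the group, so $\pi_L$ is the average of $\pi^\xi$
over all classes.

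Now condition on the phases. The function $v-u$ is admissible exactly when $u$
satisfies the above inequalities with $\xi=\lfloor\Delta v\rfloor$ and
$z_x(k)=\omega_x(v_x-k)$. With or without periodicity we have
$0\le h\le KG\one<T$, so only one period is relevant, and $\eta$ has
conditional law $\pi^\xi$. For a load $\sigma$, the map $\theta_{G\sigma}$ adds
$\sigma$ to the class of $\xi$ and fixes the fractional part of $\Delta v$,
which equals $\Delta h-\eta$. Hence the class is uniform and independent of
this fractional part. Finally $\Delta v(x)$ is uniform on $q^{-1}\Z$ modulo 1,
since $x$ has a neighbor in $V$.
\end{proof}

For a weight $w$ on $V$ let
$X_w(\sigma)=X_w(\sigma;\omega)=-\sum_{x\in V}\Delta w(x)h^\sigma(x)$. By
Lemma~\ref{basic}, $X_w(\sigma)$ is nondecreasing in $\sigma$ and
\begin{equation}\label{meanX}
\E X_w(\sigma)=\E X_w(0)+\ip w\sigma .
\end{equation}
Since $h^\sigma-h$ is integer valued, we also have
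\begin{equation}\label{balance}
\ip w{\eta(\theta_{G\sigma}\omega)-\eta(\omega)}
 =\ip w\sigma-\bigl(X_w(\sigma)-X_w(0)\bigr).
\end{equation}
When $w=\one$ and $\sigma\ge0$, the last bracket is the number of grains lost
when $\sigma$ is added.

\subsection{The stationary density}\label{dens}

\begin{lemma}\label{density}
If $d\ge3$, or if $d=2$ and $p\le2/3$, there is a $\gamma>0$ such that
$\E N(V)\le(2d-1-\gamma)L^d$ for all large $L$.
\end{lemma}

\begin{proof}
The event $\eta=\xi$ requires $\lfloor\Delta v\rfloor$ to be in the class of
$\xi$, which has probability $\det G$. It then determines $h$, and requires
$\omega_x(h(x))=2d$ wherever $\xi(x)=2d$. Summing over
$\xi\in\{0,\dots,2d\}^V$ gives
\[
\E\,2^{N(V)-(2d-1)L^d}\le\bigl(2p+2-2^{1-2d}\bigr)^{L^d}\det G .
\]
From the eigenvalues of $\Delta$, $(\det G)^{-1/L^d}$ converges to
\[
\lambda_d=\exp\int_{[0,1]^d}\log\sum_{i=1}^d(2-2\cos\pi y_i)\,dy .
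\]
It is classical that $\lambda_2=e^{4\mathsf{G}/\pi}=3.2099\ldots$, with
$\mathsf G$ Catalan's constant \cite{Wu}. For $p\le2/3$ this exceeds
$2p+15/8\le3.2084$. A sum of three terms is $3/2$ times the average of the
three sums of pairs, so concavity of the logarithm gives
$\lambda_d\ge\lambda_3\ge3\lambda_2/2>4$ for $d\ge3$. In both cases the
expectation above is at most $e^{-cL^d}$, and Jensen's inequality completes the
proof.
\end{proof}

\section{Upper bounds on the fluctuations}\label{upper}

Changing one column can start a large avalanche, so the usual bounded
difference inequalities do not apply to $h$. We use instead a one-sided
Lipschitz property, in which each change of a column is accompanied by a
translation of all the others.

\subsection{A Gaussian bound}\label{gauss}

Let $D\subset V$ be a cube and $\Omega_D$ the finite set of families of columns
on $D$ which have positive probability. We call $\omega\to\omega'$ a
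{\it move at $x\in D$} if $\omega'$ agrees with $\theta_{KG_D\delta_x}\omega$
at all sites other than $x$. Since
$2d\,G_D\delta_x=\delta_x+\sum_{y\in D,\,y\sim x}G_D\delta_y$, we have the
following {\it reduction rule}: the result of $2d+1$ moves at $x$ can also be
obtained from one move at $x$ and one move at each neighbor of $x$ in $D$.

\begin{theorem}\label{conc}
Let $w$ be a weight on $D$. Suppose that $F:\Omega_D\to\mathbb R$ satisfies
$F(\omega')\le F(\omega)+w(x)$ for every $x$ and every move $\omega\to\omega'$
at $x$. Then for all real $t$,
\[
\E\,e^{t(F-\E F)}\le e^{Ct^2\|w\|_2^2}.
\]
\end{theorem}

\begin{proof}
By adding a small multiple of $G_D\one$ to $w$ we may assume that $\Delta w>0$
on $D$. For $j\in\Z$ let $\omega^{x,j}$ be obtained from
$\theta_{jKG_D\delta_x}\omega$ by resampling the column at $x$. The pairs
$(\omega,\omega^{x,j})$ and $(\omega^{x,-j},\omega)$ have the same law. We first
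show that for every $f:\Omega_D\to\mathbb R$,
\begin{equation}\label{covineq}
\Cov(F,f)\le\frac12\sum_{x\in D}w(x)\sum_{j=0}^{2d}
 \E\bigl(f(\omega^{x,j})-f(\omega)\bigr)_+ .
\end{equation}

Any two elements of $\Omega_D$ are joined by one move at each site, so the
functions of mean zero which satisfy the hypothesis form a compact polytope. It
suffices to prove \eqref{covineq} for an $F$ which maximizes $\Cov(F,f)$ on this
polytope. Call a move at $x$ {\it tight} if $F(\omega')=F(\omega)+w(x)$, and
define
\begin{align*}
a_{x,j}(\omega)&=\P\bigl(F(\omega^{x,j})\ge F(\omega)+jw(x)\mid\omega\bigr),\\
b_{x,j}(\omega)&=\P\bigl(F(\omega^{x,-j})\le F(\omega)-jw(x)\mid\omega\bigr),
\qquad\Psi_x=\sum_{j=0}^{2d}(a_{x,j}-b_{x,j}).
\end{align*}
Then $\E\Psi_x=0$. The reduction rule and $\Delta w(x)>0$ imply that
$a_{x,2d+1}=b_{x,2d+1}=0$.

Let $\omega\to\omega'$ be a tight move at $x$. Then
$a_{x,j}(\omega')=a_{x,j+1}(\omega)$ and $b_{x,j+1}(\omega')=b_{x,j}(\omega)$.
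The move remains a move if the column at $x$ is changed in either $\omega$ or
$\omega'$, so tightness gives $a_{x,0}(\omega)=b_{x,0}(\omega')=1$. The sums
telescope, and
\[
\Psi_x(\omega')=\Psi_x(\omega)-2 .
\]
Next let $\omega\to\omega'$ be a tight move at $y\ne x$. The resamplings can be
coupled so that $\omega^{x,j}\to\omega'^{\,x,j}$ is a move at $y$, and then
$F(\omega'^{\,x,j})-F(\omega')\le F(\omega^{x,j})-F(\omega)$ for each
$j\in\Z$. Hence $\Psi_x(\omega')\le\Psi_x(\omega)$.

It follows that $U=F+\frac12\sum_xw(x)\Psi_x$ does not increase along any tight
move. Thus $F+\epsilon U$ lies in the polytope for small $\epsilon>0$, and
maximality gives $\E(Uf)\le0$. This yields \eqref{covineq}, because
\[
\E\bigl[(b_{x,j}-a_{x,j})f\bigr]
=\E\bigl[\bigl(f(\omega^{x,j})-f(\omega)\bigr)
 \one\{F(\omega^{x,j})\ge F(\omega)+jw(x)\}\bigr].
\]

Now let $F$ be any function satisfying the hypothesis, and take
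$f=\operatorname{sgn}(t)e^{tF}$. For $j\ge1$ we have
$F(\omega^{x,j})\le F(\omega)+jw(x)$, so the $j$th expectation in
\eqref{covineq} is at most $jw(x)|t|\,\E e^{tF}$. Each of these expectations
equals $\frac12\E|f(\omega^{x,j})-f(\omega)|$. By the triangle inequality
through $\omega^{x,1}$, the one with $j=0$ is at most twice the one with $j=1$.
Therefore
\[
\Bigl|\frac{d}{dt}\log\E e^{tF}-\E F\Bigr|\le C|t|\,\|w\|_2^2,
\]
and we integrate in $t$.
\end{proof}

\begin{corollary}\label{cor}
(a) For any weight $w$ on $V$, the conclusion of Theorem~\ref{conc} holds for
$F=\ip w{\Delta h}$ and for $F=\ip w\eta$.

\smallskip\noindent
(b) If $S,S'\subset\Omega_D$ have probability at least $\alpha$, then some
element of $S$ is joined to some element of $S'$ by at most
$C(|D|\log(2/\alpha))^{1/2}$ moves, of which at most $2d$ are at any one site.
\end{corollary}

\begin{proof}
(a) Take $D=V$. For a move at $x$, Lemma~\ref{basic}(c) gives
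$h(\omega)\ge h(\omega')-KG\delta_x$. So $\ip w{\Delta h}=\ip{\Delta w}h$
satisfies the hypothesis with the weight $Kw$. The bound passes to $\ip w\eta$
by Lemma~\ref{ident} and Jensen's inequality.

(b) Apply the theorem, with $w=\one_D$, to the least number of moves needed to
reach $\omega$ from $S$. This gives a sequence of the stated length. The set of
possible results of a sequence depends only on the number of moves at each
site, so we may apply the reduction rule as long as some site has more than
$2d$ moves. This does not increase the length, and it terminates because it
decreases the sum of $G_D\one$ over the moves.
\end{proof}

\subsection{Adding grains at the worst place}\label{worst}

By \eqref{meanX}, a grain added at a given site causes the loss of one grain on
average. The next lemma shows that the grains added at the different sites of
a cube mostly cause the same avalanches.

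\begin{lemma}\label{spread}
Let $w\le1$ be a weight on $V$, and $D$ a cube of side $r$ with
$D\cup\partial D\subset V$. Let $\mathcal T$ be a set of at most $r^d$ loads
supported in $D$, each with $0\le\tau\le K$ and $\|\tau\|_1\le r^{d/2}$. Then
\[
\E\max_{\tau\in\mathcal T}\bigl(X_w(\tau)-X_w(0)\bigr)\le Cr^{d-1/3}.
\]
\end{lemma}

\begin{proof}
By \eqref{meanX} we may assume that $r$ is large. Write $X=X_w$ and
$\psi=\lceil r^{2/3}\rceil\one_{\partial D}$. Let $a$ be supported in $D$, with
$0\le a\le2dK$ and $\|a\|_1\le Cr^{d/2}\log r$. On $V$ we have
$\Delta G_Da=a-\bar a$, where $\bar a(y)=\sum_xa(x)H_D(x,y)$ is supported on
$\partial D$. By \eqref{poisson}, $\bar a\le C\|a\|_1^{1/d}$ there, so
\begin{equation}\label{flux}
\bar a\le\psi\quad\text{and}\quad\ip{\Delta w}{G_Da}=\ip w{a-\bar a}\le\|a\|_1 .
\end{equation}
In particular $h^\psi(\theta_{G_D\tau}\omega)-G_D\tau$ is admissible for
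$\omega$ and the load $\tau\in\mathcal T$, whence
\begin{equation}\label{step1}
X(\tau;\omega)\le X(\psi;\theta_{G_D\tau}\omega)+r^{d/2}.
\end{equation}

Condition on the columns outside $D$, and let $\osc(\sigma)$ be the oscillation
of $X(\sigma)$ over $\Omega_D$. By Lemma~\ref{basic}(c), the value of
$X(\sigma)$ for any other columns in $D$ lies between $X(\sigma-K\one_D;\omega)$
and $X(\sigma+K\one_D;\omega)$. So $\E\osc(\sigma)\le2Kr^d$ by \eqref{meanX}.

Put $\alpha=r^{-2d}$. Let $X^+$ be the largest number for which
$S=\{X(\psi)\ge X^+\}$ has conditional probability at least $\alpha$. Let $X^-$
be the smallest number for which $S'=\{X(2\psi)\le X^-\}$ does. Take
$\omega\in S$ and $\omega'\in S'$ as in Corollary~\ref{cor}(b), and let $a(x)$
be $K$ times the number of moves at $x$. Then $\omega'$ agrees with
$\theta_{G_Da}\omega$ off the support of $a$. By \eqref{flux} and
Lemma~\ref{basic}(c), $h^\psi(\omega)\ge h^{2\psi}(\omega')-G_Da$. Hence
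\[
X^+\le X^-+Cr^{d/2}\log r .
\]
The maps $\theta_{G_D\tau}$ preserve the conditional law, so \eqref{step1} gives
\[
\E\max_{\tau\in\mathcal T}X(\tau)\le\E X^++r^d\alpha\,\E\osc(\psi)+r^{d/2}.
\]
Similarly $\E X^-\le\E X(2\psi)+\alpha\,\E\osc(2\psi)$. Finally,
$\E X(2\psi)\le\E X(0)+Cr^{d-1/3}$ by \eqref{meanX}.
\end{proof}

\section{The irregular region}\label{irregular}

\subsection{Cubes of atypical density}\label{cubes}

For a power of two $\ell\le L$, let $\rho_\ell\ell^d$ be the expectation of
$\sum_{x\in Q_\ell}\Delta h(x)$ for the system on $Q_\ell$. Put $b=12d$,
$m=b^2$, and $\ell_k=\ell^{\,b^k}$.

\begin{definition}\label{bad}
A dyadic cube $Q\subset V$ of side $\ell$ is {\it irregular}, or
{\it $(\ell,0)$-bad}, if
\[
\Bigl|\sum_{x\in Q}\Delta h(x)-\rho_\ell\ell^d\Bigr|>\ell^{d-1/4}.
\]
A dyadic cube of side $\ell_{k+1}$ is {\it $(\ell,k+1)$-bad} if it contains at
least $m$ cubes which are $(\ell,k)$-bad.
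\end{definition}

\begin{lemma}\label{rare}
If $\ell$ is large and $\ell_k\le L$, the expected number of $(\ell,k)$-bad
cubes is at most $CL^d\exp(-c\log^2\ell_k)$.
\end{lemma}

\begin{proof}
Let $Q\subset V$ have side $\ell$. For $\beta:\partial Q\to\mathbb R$ let
$g_\beta$ be the greatest function which is admissible on $Q$ and equal to
$\beta$ on $\partial Q$. It is nondecreasing in $\beta$, and by the maximality
of $h$ it equals $h$ when $\beta=h|_{\partial Q}$. Put
$M_\beta=\sum_Q\Delta g_\beta$, which depends only on the columns in $Q$.
Integer boundary values act as a load, so for integer $\beta$
Lemma~\ref{basic}(b) shows that $M_\beta$ has the law of $M_0$.

The sum of $\Delta h$ over $Q$ is the sum of $h(x)-h(y)$ over the edges from
$x\in Q$ to $y\in\partial Q$. With $\beta=\lfloor h\rfloor|_{\partial Q}$ we
have $g_\beta\le h\le g_{\beta+1}$, and so
\[
M_\beta-|\partial Q|\le\sum_Q\Delta h\le M_{\beta+1}+|\partial Q| .
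\]
Thus if $Q$ is irregular, one of $M_\beta$, $M_{\beta+1}$ differs from its mean
by more than $\ell^{d-1/4}/2$. For a fixed $\beta$ this has probability at most
$4\exp(-c\ell^{d-1/2})$, by Corollary~\ref{cor}(a), and such events are
independent for disjoint cubes.

Call the smallest dyadic cube containing $V$ the {\it root}. For a family
$\mathcal Q$ of dyadic cubes of side $\ell$ in $V$, let $t(\mathcal Q)$ be the
number of dyadic subcubes of the root which contain a member of $\mathcal Q$.
These subcubes form a rooted subtree of a $2^d$-ary tree, so at most $C^t$
families have $t(\mathcal Q)\le t$. By Lemma~\ref{count}, the boundary values
$(\lfloor h\rfloor|_{\partial Q})_{Q\in\mathcal Q}$ range over at most
$C^{t(\mathcal Q)}\exp(C|\mathcal Q|\ell^{d-1}\log\ell)$ possibilities. Hence the
probability that there is a family of $j$ irregular cubes with
$t(\mathcal Q)\le t$ is at most
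\begin{equation}\label{family}
C^t\exp(-cj\ell^{d-1/2}).
\end{equation}

Suppose that $J$ cubes are $(\ell,k)$-bad. Choose $m$ bad subcubes in each, $m$
in each of those, and so on. This produces a family $\mathcal Q$ of $j=Jm^k$
irregular cubes, with
\[
t(\mathcal Q)\le\sum_{i<k}Jm^{k-i}\log_2\ell_{i+1}+CJ\log\frac{eL^d}J
\le Cj\log\ell+CJ\log\frac{eL^d}J .
\]
Here the last term counts cubes of side at least $\ell_k$: the $n$th generation
below the root contributes at most $\min(J,2^{dn})$ of them. By \eqref{family},
the probability of having at least $J$ bad cubes is at most
$[(eL^d/J)^C\exp(-\ell m^k)]^J$. This is at most $\exp(-J\ell m^k/2)$ when
$J\ge eL^d\exp(-\ell m^k/2C)$. Summing over $J\ge1$, and using
$\ell m^k\ge\log^2\ell_k$, proves the lemma.
\end{proof}

Applied with $k=0$ to the system on $Q_{2\ell}$, the lemma shows that
$|\rho_{2\ell}-\rho_\ell|\le C\ell^{-1/4}$. Let $\rho$ be the value of
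$\rho_\ell$ for the largest power of two $\ell\le L$. Then
\begin{equation}\label{rho}
|\rho_\ell-\rho|\le C\ell^{-1/4}\qquad\text{for all powers of two }\ell\le L .
\end{equation}

\subsection{Good blocks}\label{blocks}

Let $R$ be a large power of 4 and let $V^\circ=V\cap[L/4,3L/4]^d$. A {\it block}
is a dyadic cube of side $R$ in $V^\circ$. It is {\it good} if, for every
$\ell\ge\sqrt R$, there is no irregular cube of side $\ell$ within distance
$16\ell^2$ of it. We assume that $L\ge64R^2$. The following deterministic
statement is proved in Appendix~\ref{app}.

\begin{lemma}\label{flat}
There is a constant $C_1$ such that, on any good block, $h-\rho G\one$ differs
from some affine function by at most $C_1R^{15/8}$.
\end{lemma}

Now fix a power of two $r$ with $R^2\le r\le L/32$, and call the dyadic cubes of
side $r$ in $V^\circ$ {\it cells}. There are at least $c(L/r)^d$ of them. For a
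cell $W$ let $E_W$ be the event that some $(\ell,k)$-bad cube, with
$\ell\ge\sqrt R$, $\ell_k\le L$, and $\ell_{k+1}>r$, lies within distance
$16\ell_k^2$ of $W$. We call $W$ {\it typical} if $\P(E_W)\le r^{-3d}$.

\begin{lemma}\label{weighted}
(a) At least half of the cells are typical.

\smallskip\noindent
(b) Let $w\le1$ be a weight on $V$ and put $I_B=X_w(K\one_B)-X_w(0)$. For any
cell $W$,
\[
\E\Bigl[\one_{E_W^c}\sum_{B\subset W,\ B\text{ not good}}(R^d+I_B)\Bigr]
\le CR^{-d}r^d .
\]
\end{lemma}

\begin{proof}
(a) A cube of side $\ell_k$ is within distance $16\ell_k^2$ of at most
$C\ell_k^{2d}$ cells. The pairs $(\ell,k)$ in the definition of $E_W$ have
$\ell_k>r^{1/b}$, and each power of two arises as $\ell_k$ from at most
$C\log\ell_k$ pairs. Since $r$ is large, Lemma~\ref{rare} gives
$\sum_W\P(E_W)\le L^dr^{-5d}$. So at most $L^dr^{-2d}$ cells are not typical.

(b) Suppose that $E_W$ does not occur and that $B\subset W$ is not good. Choose
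an irregular cube of side $\ell\ge\sqrt R$ within distance $16\ell^2$ of $B$,
and let $\Lambda_i$ be the dyadic cube of side $\ell_i$ which contains it. Let
$k$ be the first index such that $\ell_{k+1}>r$ or $\Lambda_{k+1}$ is not bad.
Then $\Lambda_k$ is bad, so the first alternative would imply $E_W$. Hence
$\ell_{k+1}\le r$ and $\Lambda=\Lambda_{k+1}$ is not bad. We charge $B$ to
$(\ell,k,\Lambda)$.

Fewer than $m$ cubes in $\Lambda$ are $(\ell,k)$-bad. So at most
$C\ell_k^{2d}=C\ell_{k+1}^{1/6}$ blocks are charged to $(\ell,k,\Lambda)$, and
they all lie in $\Lambda^+$. Apply Lemma~\ref{spread} to $D=\Lambda^+$ and the
loads $K\one_B$ with $B\subset\Lambda^+$. It shows that the expected
contribution of these blocks is at most
\[
C\ell_{k+1}^{1/6}\Bigl(R^d+\E\max_{B\subset\Lambda^+}I_B\Bigr)
\le C\ell_{k+1}^{d-1/6}.
\]
For given $(\ell,k)$, at most $C(r/\ell_{k+1})^d$ cubes $\Lambda$ are such that
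$\Lambda^+$ meets $W$. The total is therefore at most
$Cr^d\sum_{\ell\ge\sqrt R}\sum_{k\ge0}\ell_k^{-2d}\le CR^{-d}r^d$.
\end{proof}

\section{Lower bounds on the fluctuations}\label{lower}

In this section we assume that $d\ge3$, or that $d=2$ and $p\le2/3$. By
Lemmas~\ref{ident} and~\ref{density},
\begin{equation}\label{gap}
\rho-\mu_q\le2d-1-\gamma .
\end{equation}

\subsection{Modification of a single configuration}\label{single}

A region with $2d-1$ grains at each site is stable whatever its capacities. We
show that a good block can be filled to this density without loss of grains,
by a load which is computed from the phases in the block alone.

\begin{lemma}\label{fill}
For each block $B$ there is a load $\tau_B$, supported in $B$ and depending only
on the phases in $B$, with $-C_2\le\tau_B\le K$, such that if $B$ is good then

\smallskip\noindent
(a) $h^{\tau_B}\ge h$ outside $B$;

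\smallskip\noindent
(b) $\sum_B\tau_B\ge\sum_B(2d-1-\eta)-CR^{d-1/16}$.
\end{lemma}

\begin{proof}
Call $g:B\to\mathbb R$ a {\it candidate} if $g(x)\in v_x+\Z$ for all $x\in B$,
$0\le\Delta g<K$ at the sites whose neighbors are all in $B$, and
$g-\rho G\one$ is within $C_1R^{15/8}$ of an affine function. The set of
candidates depends only on the phases in $B$. If it is empty put $\tau_B=0$.
Otherwise choose a candidate $g$ by a fixed rule. Let
$s=\lceil R^{15/16}\rceil$, let $B^\circ$ be the set of sites at distance more
than $4s$ from the complement of $B$, and put
\[
\tau_B=2d-1-\lfloor\Delta g\rfloor\ \text{ on }B^\circ,\qquad
\tau_B=-C_2\ \text{ on }B\setminus B^\circ,
\]
where the integer $C_2$ is chosen below.

Suppose that $B$ is good. By Lemma~\ref{flat}, $h$ is a candidate. So $g-h$ is
integer valued and within $2C_1R^{15/8}$ of an affine function. Rounding the
coefficients of that function, expanded about a point of $B$, changes it by at
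most $CR$ on $B$. There is thus an integer valued affine function $A$ such that
$n=g-h-A$ satisfies $|n|\le Cs^2$. Since $|\Delta n|\le K$, \eqref{grad} gives
$|\nabla n|\le Cs$ at distance at least $2s-1$ from the complement of $B$.

Choose a cutoff $0\le\chi\le1$ which vanishes within distance $2s$ of the
complement of $B$, equals 1 at distance at least $3s$, and satisfies
$|\nabla\chi|\le C/s$ and $|\Delta\chi|\le C/s^2$. Let $h'=h+\chi n$. Then
$|\Delta h'|\le C$ on $B$, and we take $C_2$ to be at least this constant. We
check the hypothesis of Lemma~\ref{basic}(c) for $h'$ and the load $\tau_B$.
Outside $B$, neither $h$ nor $\Delta h$ has changed. On $B\setminus B^\circ$ we
have $\Delta h'+\tau_B\le0$. On $B^\circ$ and at its neighbors $h'=g-A$, so for
$x\in B^\circ$,
\[
h'(x)\in v_x+\Z\quad\text{and}\quad
\Delta h'(x)+\tau_B(x)=2d-1+\Delta g(x)-\lfloor\Delta g(x)\rfloor<2d .
\]
Hence $h^{\tau_B}\ge h'$, which proves (a).

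On $B^\circ$ we have $\lfloor\Delta g\rfloor=\eta+\Delta n$, and
$|\sum_{B^\circ}\Delta n|\le CsR^{d-1}$ by the gradient bound. Since also
$|B\setminus B^\circ|\le CsR^{d-1}$, (b) follows.
\end{proof}

\subsection{Variances in the stationary state}\label{variances}

For a block $B$ and a cell $W$ define
\[
Y_B(\omega)=\sum_\tau\one\{\tau_B(\theta_{-G\tau}\omega)=\tau\}-1,
\qquad Y_W=\sum_{B\subset W}Y_B,
\]
where the first sum runs over the finitely many possible values of $\tau_B$.
Since each $\theta_{G\tau}$ preserves $\P$, $1+Y_B$ is the density of the law of
$\theta_{G\tau_B(\omega)}\omega$. Thus $\E Y_B=0$, and for any function $F$ of
the columns,
\begin{equation}\label{resp}
\Cov(F,Y_B)=\E\bigl[F(\theta_{G\tau_B(\omega)}\omega)-F(\omega)\bigr].
\end{equation}
Although the translation moves every column, $Y_B$ depends only on the phases
in $B$. The $Y_B$ are therefore independent, and since they are bounded in terms
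of $R$,
\begin{equation}\label{varY}
\Var Y_W\le C_Rr^d .
\end{equation}

\begin{lemma}\label{response}
Let $W$ be a typical cell. Let $w$ and $w'$ be weights on $V$, with $w\le1$ and
with $\Delta w=0$ on $W^+$. Suppose that $f=w-w'$ satisfies
$\|f\|_1\le r^{d+1}$. Then
\[
\Cov\bigl(\ip f\eta,Y_W\bigr)\ge
\Bigl(\gamma\min_Ww-C\max_Ww'-CR^{-1/16}\Bigr)r^d .
\]
\end{lemma}

\begin{proof}
Let $\eta_B=\eta(\theta_{G\tau_B}\omega)$. By \eqref{resp} the covariance equals
$\sum_{B\subset W}\E\ip f{\eta_B-\eta}$. Each term under the expectation is at
most $Kr^{d+1}$ in absolute value, so the event $E_W$ contributes at most a
constant in total.

By \eqref{balance} and monotonicity,
\[
\ip{w'}{\eta_B-\eta}\le K\ip{w'}{\one_B}+X_{w'}(0)-X_{w'}(-C_2\one_B).
\]
The right side is nonnegative, and by \eqref{meanX} its mean is at most
$CR^d\max_Ww'$.

Next let $w_B=\min_Bw$. By \eqref{grad}, $w-w_B\le CR/r\le C/R$ on $B$. If $B$ is
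good then $X_w(\tau_B)\le X_w(0)$, by Lemma~\ref{fill}(a) and because
$\Delta w=0$ on $B$. In any case $X_w(\tau_B)-X_w(0)\le I_B$. So \eqref{balance}
and Lemma~\ref{fill}(b) give
\[
\ip w{\eta_B-\eta}\ge w_B\sum_B(2d-1-\eta)-CR^{d-1/16}
 -C(R^d+I_B)\one\{B\text{ not good}\}.
\]
A good block is a union of cubes of side $\sqrt R$ which are not irregular. By
\eqref{rho}, Lemma~\ref{ident}, and \eqref{gap},
\[
\E\sum_B(2d-1-\eta)\ge\bigl(\gamma-CR^{-1/8}-K\,\P(B\text{ not good})\bigr)R^d .
\]
We now take expectations on $E_W^c$ and sum over $B$. The terms from blocks
which are not good are controlled by Lemma~\ref{weighted}(b) and the bound
$\P(E_W)\le r^{-3d}$.
\end{proof}

\begin{theorem}\label{main}
Suppose that $d\ge3$ and $0\le p\le1$, or that $d=2$ and $0\le p\le2/3$. There
are constants $0<c<C<\infty$ such that the following hold under $\pi_L$ for all
large $L$.

\smallskip\noindent
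(a) $cL^d\le\Var N(V)\le CL^d$.

\smallskip\noindent
(b) If $d=2$ or $3$, then
$cL^{4-d}\le L^{-d}\sum_{x\in V}\Var(G\eta)(x)\le CL^{4-d}$.

\smallskip\noindent
(c) If $d\ge3$, then $\cV_L(t)\ge ct^d$ for all integers $t$ with
$C\le t\le cL$.

\smallskip\noindent
(d) If $d=2$, then $\cV_L(t)\ge ct^2$ for some $t$ with
$L^{3/4}\le t\le L^{1-c}$.
\end{theorem}

\begin{proof}
The upper bounds follow from Corollary~\ref{cor}(a), with $w=\one$ and
$w=G\delta_x$; for $d=2,3$, \eqref{green} gives $\|G\delta_x\|_2^2\le CL^{4-d}$.

For each lower bound we choose $r$, and weights $w,w'$ for each typical cell,
such that $\gamma\min_Ww-C\max_Ww'$ is bounded below by a positive constant
independent of $R$. We then fix $R$ so large that Lemma~\ref{response} gives
\begin{equation}\label{key}
\Cov\bigl(\ip f\eta,Y_W\bigr)\ge cr^d .
\end{equation}
From that point on, constants may depend on $R$. Below, $\kappa$ is a small
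constant, chosen to make $w\le1$.

\smallskip\noindent
(a) Let $r$ be the largest power of two not exceeding $L/32$, and take $w=\one$
and $w'=0$. The Cauchy--Schwarz inequality, \eqref{key}, and \eqref{varY} give
$\Var N(V)\ge cr^d$.

\smallskip\noindent
(b) With the same $r$ let $W'=W+3re_1$, $w=\kappa r^{-2}G\one_{W'}$, and $w'=0$.
Then $\min_Ww\ge c$ by \eqref{green}. As in (a), the variance of
$\sum_{W'}G\eta$ is at least $cL^{d+4}$. But this variance is at most
$|W'|\sum_{x\in W'}\Var(G\eta)(x)$.

\smallskip
For (c) and (d) we need test functions of small support. Let $\Lambda$ be the
cube of radius $s$ about the origin, $g_s=G_\Lambda\delta_0$, and
$H_s=H_\Lambda(0,\cdot)$. If $\varphi\ge0$ is supported at distance more than
$s+1$ from $\partial V$, then
\begin{equation}\label{local}
w=G\varphi\quad\text{and}\quad w'=G(H_s*\varphi)
\quad\text{are weights, with}\quad w-w'=g_s*\varphi .
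\end{equation}
Let $u_t=t^{-d}\one_{Q_t}$, and define $x_W$ by $W+3re_1=x_W+Q_r$. If $a$ is a
finitely supported function and $f_W=(a*\one_{Q_t})(\cdot-x_W)$, then, summing
over typical cells,
\begin{align}
\sum_W\Cov\bigl(\ip{f_W}\eta,Y_W\bigr)
&=\sum_z\Cov\Bigl(N(z+Q_t),\sum_Wa(z-x_W)Y_W\Bigr)\nonumber\\
&\le CL^d\,\|a\|_2\,\cV_L(t)^{1/2},\label{cs}
\end{align}
provided that all the cubes involved lie in $V$. Here we used the
Cauchy--Schwarz inequality, the independence of the $Y_W$, and \eqref{varY}.

\smallskip\noindent
(c) Let $r$ be the power of two with $r\le t<2r$. In \eqref{local} take
$\varphi=\kappa r^{d-2}(u_t*u_t)(\cdot-x_W)$ and $s=Mr$. By \eqref{green},
$\min_Ww\ge c$ and $\max_Ww'\le CM^{2-d}$, and we fix $M$ large. Also
$\|f\|_1\le CM^2r^d$. So \eqref{key} holds when $C\le t\le cL$, and by
Lemma~\ref{weighted}(a) the left side of \eqref{cs} is at least $cL^d$. The
kernel $a=\kappa r^{d-2}t^{-d}g_s*u_t$ is bounded by $Cr^{-d}$ and supported on
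at most $C(Mr)^d$ sites. Hence $\|a\|_2\le Cr^{-d/2}$, and \eqref{cs} gives (c).

\smallskip\noindent
(d) Let $r$ and $s$ be the powers of two with $L^{3/4}\le r<2L^{3/4}$ and
$L^{1-\delta}/2<s\le L^{1-\delta}$. In \eqref{local} take
$\varphi=\kappa(\log L)^{-1}u_r(\cdot-x_W)$. By \eqref{green}, $\min_Ww\ge c$ and
$\max_Ww'\le C\delta$ for large $L$, and we fix $\delta$ small. Also
$\|f\|_1\le Cs^2\le r^3$. So \eqref{key} holds.

Let $\nu_t$ be the uniform distribution on $\{\pm t/2\}^2$, so that $u_t*\nu_t$
is a translate of $u_{2t}$. With suitable translates $\tilde u_t$ of $u_t$,
\[
g_s*u_r=g_s*\tilde u_s+\sum_{r\le t<s}(g_s-\nu_t*g_s)*\tilde u_t ,
\]
where $t$ runs over powers of two. Since $\Delta g_s=\delta_0-H_s$, the Fourier
transform satisfies $|\hat g_s(y)|\le C\min(s^2,|y|^{-2})$ on $[-\pi,\pi]^2$. Also
$|1-\hat\nu_t(y)|\le C\min(1,t^2|y|^2)$. Hence $\|g_s\|_2\le Cs$ and
$\|g_s-\nu_t*g_s\|_2\le Ct$. Summing \eqref{key} over typical cells and applying
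\eqref{cs} to each term, we obtain
\[
c\le\frac1{\log L}\sum_{r\le t\le s}\frac{\cV_L(t)^{1/2}}t .
\]
The sum has at most $\log_2L$ terms, and (d) follows.
\end{proof}

\begin{corollary}\label{infinite}
Let $d\ge3$, and let $\pi$ be any weak limit point, as $L\to\infty$, of the law
of $\eta$ seen from a uniformly chosen site of $V$. Then $\pi$ is translation
invariant and $\Var_\pi N(Q_t)\ge ct^d$ for all large $t$. In particular $\pi$ is
not hyperuniform.
\end{corollary}

\begin{proof}
Translation invariance holds because $|\partial V|/|V|\to0$. The variance of a
mixture is at least the average of the variances, and $N(Q_t)$ is bounded, so
Theorem~\ref{main}(c) passes to the limit.
\end{proof}

\begin{remark}\label{final}
(a) The variables $Y_B$ are functions of the phases, and the law of $\eta$ given
the phases depends only on the class of $\eta$ in $\Z^V/\Delta\Z^V$. So the lower
bound in Theorem~\ref{main}(a) holds already for the conditional expectation of
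$N(V)$ given the toppling invariants.

\smallskip\noindent
(b) The restriction on $p$ enters only through Lemma~\ref{density}. For $d=2$
the theorem therefore holds for every $p$ at which
$\limsup_{L\to\infty}L^{-2}\E N(V)<3$. For $d=1$ the stationary density is at least
$2d-1=1$, so the argument gives no lower bound there, in agreement with the
hyperuniformity observed in \cite{GDM}.
\end{remark}

\appendix

\section{Functions with bounded Laplacian}\label{app}

A function $g$ on a cube $\Lambda$ extends to $\Z^d$ by odd reflection in the
hyperplanes containing the faces of $\partial\Lambda$. Both the extension and
its Laplacian vanish on these hyperplanes, and the extension has the same bounds
on $|g|$ and $|\Delta g|$ as $g$ has on $\Lambda$. The first lemma uses the
notation of the proof of Lemma~\ref{rare}.

\begin{lemma}\label{count}
Let $\ell$ be large, and let $\mathcal Q$ be a family of dyadic cubes of side
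$\ell$ in $V$. As $g$ ranges over the functions which vanish off $V$ and satisfy
$|\Delta g|\le K$ on $V$, the vector
$(\lfloor g\rfloor|_{\partial Q})_{Q\in\mathcal Q}$ takes at most
$C^{t(\mathcal Q)}\exp(C|\mathcal Q|\ell^{d-1}\log\ell)$ values.
\end{lemma}

\begin{proof}
Extend $g$ by reflection. To each dyadic subcube $\Lambda$ of the root, of side
$r\ge\ell$, we assign a function $\phi_\Lambda$ which is harmonic on $\Lambda^+$
and satisfies $|g-\phi_\Lambda|\le C_0r^2$ on $\Lambda^+\cup\partial\Lambda^+$. For
the root we take zero, using \eqref{maxpr}.

Suppose that $\phi_{\Lambda'}$ has been assigned to the parent $\Lambda'$ of
$\Lambda$. Let $\bar g$ be harmonic on $\Lambda'^+$ with the boundary values of
$g$. By \eqref{maxpr}, $|g-\bar g|\le C_3r^2$ there, with $C_3$ independent of
$C_0$. The harmonic function $\bar g-\phi_{\Lambda'}$ is bounded by
$(4C_0+C_3)r^2$. By \eqref{grad} it has Lipschitz constant at most
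$C(C_0+C_3)r$ on $\Lambda^+\cup\partial\Lambda^+$. The harmonic functions with
these two bounds contain an $r^2$-net in the supremum norm whose size is bounded
independently of $r$. Let $\phi_\Lambda$ be $\phi_{\Lambda'}$ plus the element of
this net nearest to $\bar g-\phi_{\Lambda'}$. If $C_0\ge C_3+1$, the induction
continues.

Given the function assigned to its parent, each cube has at most $C$ possible
functions. So $(\phi_Q)_{Q\in\mathcal Q}$ takes at most $C^{t(\mathcal Q)}$ values.
Given $\phi_Q$, there are at most $C\ell^2$ possibilities for $\lfloor g\rfloor$ at
each site of $\partial Q$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{flat}]
Let $B$ be good and $y\in B$. Let $\ell_*$ be the largest power of two with
$2\ell_*^2\le L/8$. For powers of two $\ell$ with $\sqrt R\le\ell\le\ell_*$ let
$\Lambda_\ell$ be the cube of radius $2\ell^2$ about $y$, and put
$\Lambda_{2\ell_*}=V$. Each $\Lambda_\ell$ has side of order $\ell^2$ and lies
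within distance $16\ell^2$ of $B$, so it contains no irregular cube of side
$\ell$. We claim that $f_\ell=G_{\Lambda_\ell}(\Delta h-\rho)$ satisfies
\begin{equation}\label{small}
|f_\ell|\le C\ell^{15/4}.
\end{equation}

Extend $f_\ell$ by reflection. By \eqref{maxpr} and \eqref{grad},
$|\nabla f_\ell|\le C\ell^2$. Let $\bar f$ be the average of $f_\ell$ over centered
cubes of radius $s=\lfloor\ell^{3/2}\rfloor$. Then
$|f_\ell-\bar f|\le C\ell^{7/2}$, and $\bar f$ vanishes on $\partial\Lambda_\ell$ by
symmetry. Moreover $(2s+1)^d\Delta\bar f(x)$ is a signed sum of the sums of
$\Delta h-\rho$ over at most $2^d$ boxes in $\Lambda_\ell$. Each box is a union of
dyadic cubes of side $\ell$ and at most $C\ell s^{d-1}$ other sites. By
Definition~\ref{bad} and \eqref{rho}, $|\Delta\bar f|\le C\ell^{-1/4}$. Now
\eqref{maxpr} gives \eqref{small}.

Finally,
\[
h-\rho G\one=f_{2\ell_*}=f_{\sqrt R}+\sum_{\sqrt R\le\ell\le\ell_*}(f_{2\ell}-f_\ell).
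\]
The first term on the right is at most $CR^{15/8}$ in absolute value. The function
$f_{2\ell}-f_\ell$ is harmonic on $\Lambda_\ell$. So by \eqref{small} and two
applications of \eqref{grad}, its second differences on $B$ are at most
$C\ell^{-1/4}$. The sum therefore has second differences at most $CR^{-1/8}$ on
$B$, and is within $CR^{15/8}$ of an affine function there.
\end{proof}

\end{document}
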